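\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Subexponential growth and Assouad--Nagata dimension]{On groups with subexponential growth and finite Assouad--Nagata dimension}
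\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two theorems on finitely generated groups of finite Assouad--Nagata dimension. By the first, such a group of subexponential growth is virtually nilpotent unless it has a finitely generated normal subgroup whose growth is superpolynomial but slower than $\exp(r^{\epsilon})$ for every $\epsilon>0$. Hence every residually soluble group of intermediate growth has infinite Assouad--Nagata dimension, and the weak form of Grigorchuk's gap conjecture implies the same for all groups of intermediate growth. By the second, an infinite finitely generated amenable subgroup virtually maps onto $\Z$ unless its growth is slower than $\exp(r^\epsilon)$ for every $\epsilon>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, and let $V_G(r)$ be the number of elements of word length at most $r$. We say that $G$ has subexponential growth if $V_G(r)^{1/r}\to1$, and intermediate growth if in addition $V_G$ is not bounded by a polynomial. Polynomial growth is equivalent to virtual nilpotency (Gromov \cite{Gromov}). A soluble group never has intermediate growth (Milnor \cite{Milnor}, Wolf \cite{Wolf}), but a residually soluble group can (Grigorchuk \cite{Gri84}).

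A metric space has finite Assouad--Nagata dimension if there are constants $d$ and $K$ such that, for each $r>0$, the space is covered by $d+1$ families of sets of diameter at most $Kr$, where distinct sets of one family are at distance greater than $r$. If the diameters are only required to be uniformly bounded for each $r$, we get the weaker condition of finite asymptotic dimension.

The first Grigorchuk group has infinite asymptotic dimension \cite{Smith}, and Erschler--Mitrofanov \cite{EM} ask whether this holds for every group of intermediate growth. This paper concerns the version of the problem with linear control:

\begin{quest}\label{mainquestion}
Does every group of intermediate growth have infinite Assouad--Nagata dimension?
\end{quest}

A group is called virtually indicable if a subgroup of finite index maps onto $\Z$. The closest earlier result, which builds on \cite{Nowak,EO,EZ}, is the following.

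\begin{thm}\cite{EM}\label{EMthm}
An infinite finitely generated amenable group of finite Assouad--Nagata dimension is virtually indicable.
\end{thm}

One cannot apply Theorem \ref{EMthm} inductively as in Gromov's proof. The kernel of a map onto $\Z$ may be distorted, so the dimension of its own word metric is not controlled, and there is no degree of growth that decreases along the induction.

\begin{defn}
The growth exponent of an infinite finitely generated group $N$ is
\[
\alpha(N)=\limsup_{r\to\infty}\frac{\log\log V_N(r)}{\log r}.
\]
\end{defn}

Thus $\alpha(N)=0$ means that, for each $\epsilon>0$, we have $V_N(r)\le\exp(r^\epsilon)$ for all large $r$. Here is the first main result.

\begin{mainthm}\label{growththm}
Let $G$ be a finitely generated group of subexponential growth and finite Assouad--Nagata dimension. Then either $G$ is virtually nilpotent, or $G$ has an infinite finitely generated normal subgroup $N$ such that $G/N$ is virtually nilpotent, $N$ is not virtually indicable, and $\alpha(N)=0$.
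\end{mainthm}

The growth assumption is needed: polycyclic groups and the lamplighter group $(\Z/2\Z)\wr\Z$ have finite Assouad--Nagata dimension \cite{HP,BDL}.

No group $N$ as in Theorem \ref{growththm} is known. It would contradict the weak gap conjecture of Grigorchuk \cite{Gri14}, which predicts a constant $\beta>0$ such that $\alpha(N)<\beta$ implies virtual nilpotency. For residually soluble groups this implication holds with $\beta=1/6$, by a theorem of Wilson \cite{Wilson}. For residually finite groups it follows from Babai's conjecture on diameters of finite simple groups, by \cite[Theorem 1.10]{EMST}. Both classes are closed under taking subgroups, so we obtain:

\begin{cor}\label{maincor}
(1) Every residually soluble group of intermediate growth has infinite Assouad--Nagata dimension.

(2) The same holds for all groups of intermediate growth if the weak gap conjecture is true, and for all residually finite ones if Babai's conjecture is true.
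\end{cor}

So Question \ref{mainquestion} is settled for residually soluble groups. We do not settle it unconditionally for arbitrary groups, because we cannot exclude the second alternative of Theorem \ref{growththm}. Note that the gap theorems say nothing about $G$ itself, whose growth may be arbitrarily close to exponential.

The second main result extends Theorem \ref{EMthm} to subgroups, with the same exception. The ambient group need not be amenable, and the subgroup may be distorted.

\begin{mainthm}\label{subgroupthm}
Let $G$ be a finitely generated group of finite Assouad--Nagata dimension, and let $N$ be an infinite finitely generated amenable subgroup. Then $N$ is virtually indicable or $\alpha(N)=0$.
\end{mainthm}

By Wilson's theorem, every amenable residually soluble torsion subgroup of such a group $G$ is therefore locally finite. Infinite hyperbolic groups with property (T) show that the amenability of $N$ cannot be dropped. It is natural to ask:

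\begin{quest}
In Theorem \ref{subgroupthm}, is $N$ always virtually indicable?
\end{quest}

By Theorem \ref{growththm}, a positive answer would also answer Question \ref{mainquestion}.

The dimension enters our proofs only through F{\o}lner sets. By a length function on a group we mean a symmetric subadditive function $|\cdot|$ with $|1|=0$ and $|g|\ge1$ for $g\neq1$, whose balls $B(r)=\{g\mid |g|\le r\}$ are finite. We use the metric $d(x,y)=|xy^{-1}|$. The next notion is due to Tessera \cite{Tessera} in the case of word lengths.

\begin{defn}
Let $C\ge1$. A length function has $C$-controlled F{\o}lner pairs if for each integer $r\ge1$ there is a nonempty set $F$ with
\[
F\subseteq B(Cr),\qquad \#(B(r)F)\le C\,\#F .
\]
It has controlled F{\o}lner pairs if this holds for some $C$.
\end{defn}

Theorem \ref{subgroupthm} comes from the following distortion estimate.

\begin{mainthm}\label{distortionthm}
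Let $N$ be an infinite finitely generated group that is not virtually indicable, with word length $|\cdot|_N$. Let $|\cdot|$ be a length function on $N$ with controlled F{\o}lner pairs. Then for each $\epsilon>0$ and all large $R$,
\[
\max\{|g| \mid |g|_N\le R\}\le R^{\epsilon}.
\]
\end{mainthm}

We sketch the proof. Let $X_n$ be a random walk on $N$. Let $\ell(n)$ be the largest root mean square displacement, under $X_n$, of a vector of $\ell^2(N)$ whose orbit map is $1$-Lipschitz for $|\cdot|$. If $\ell$ exceeds a positive power of $n$ infinitely often, then for a fixed $A$ there are arbitrarily large scales $n$ at which $\ell(An)$ is much larger than $\ell(n)$. At such a scale, a nearly extremal vector is close to one whose spectrum is concentrated near $1$. In Section \ref{cocycles} we show that the displacement of the latter vector concentrates around its mean. This is a uniform version, for almost harmonic cocycles, of a theorem of Erschler--Ozawa \cite{EO}. It follows that $X_{An}$ is unlikely to lie in $B(\ell(An)/4)$. In Section \ref{distortion} we use the F{\o}lner pairs to show that, at the same scale, this event has probability at least $2^{-A}$. The idea of comparing concentration with confinement comes from \cite{EO,EZ}, where it is applied to word metrics.

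Finally, Theorem \ref{growththm} holds under the weaker hypothesis of controlled F{\o}lner pairs.

\begin{mainthm}\label{pairsthm}
Let $G$ be a finitely generated group of subexponential growth whose word length has controlled F{\o}lner pairs. Then the conclusion of Theorem \ref{growththm} holds.
\end{mainthm}

To prove it, we bound the first Betti numbers of the subgroups of finite index, and then the class of the torsion-free nilpotent quotients of a suitable one. The kernel of the largest such quotient is not virtually indicable, so Theorem \ref{distortionthm} applies to it.

\begin{rem}
The hypotheses of Theorem \ref{pairsthm} pass to quotients (Lemma \ref{pairs}). So a group of subexponential growth has infinite Assouad--Nagata dimension as soon as it has a residually soluble quotient that is not virtually nilpotent.
\end{rem}

\tableofcontents

\section{Proof of Theorem \ref{pairsthm}}\label{algebra}

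Here we deduce Theorems \ref{pairsthm} and \ref{growththm} from Theorem \ref{distortionthm}, whose proof is independent of this section.

Part (1) of the first lemma is due to Erschler--Mitrofanov \cite{EM} for word lengths, and part (2) uses standard coset and level set arguments. We include the proofs because we need general length functions and uniform constants.

\begin{lem}\label{pairs}
Let $|\cdot|$ be a length function on a group $G$.

(1) If $G$ is amenable and its metric has finite Assouad--Nagata dimension, then $|\cdot|$ has controlled F{\o}lner pairs.

(2) Suppose that $|\cdot|$ has $C$-controlled F{\o}lner pairs. Then its restriction to any subgroup has $2C$-controlled F{\o}lner pairs. For any surjective homomorphism $\pi:G\to Q$, the quotient length $|q|=\min\{|g|\mid\pi(g)=q\}$ has $C$-controlled F{\o}lner pairs.
\end{lem}

\begin{proof}
(1) Take a cover by $d+1$ families at scale $2r$. By amenability there is a nonempty finite set $\Phi$ with $\#(B((2K+1)r)\Phi)\le2\#\Phi$. One of the families covers at least $\#\Phi/(d+1)$ points of $\Phi$. Let $U_1,\dots,U_m$ be its members that meet $\Phi$. The sets $B(r)U_i$ are disjoint and lie in $B((2K+1)r)\Phi$, so
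\[
\sum_i\#(B(r)U_i)\le2\#\Phi\le2(d+1)\sum_i\#U_i .
\]
Hence $\#(B(r)U_i)\le2(d+1)\#U_i$ for some $i$. Pick $x\in U_i$ and put $F=U_ix^{-1}\subseteq B(2Kr)$.

(2) Let $F$ be as in the definition, and let $H$ be a subgroup. Split $F$ into its nonempty intersections $F_i$ with the cosets $Hx$. The sets $(B(r)\cap H)F_i$ are disjoint subsets of $B(r)F$, so one of them has at most $C\#F_i$ elements. For this $i$ and $x\in F_i$, the set $F_ix^{-1}\subseteq H\cap B(2Cr)$ is as required.

For the quotient and $j\ge1$, put
\[
E_j=\{q\mid\#(F\cap\pi^{-1}(q))\ge j\},\qquad E_j'=\{q\mid\#(B(r)F\cap\pi^{-1}(q))\ge j\}.
\]
Then $\pi(B(r))E_j\subseteq E_j'$ and
\[
\sum_j\#E_j'=\#(B(r)F)\le C\#F=C\sum_j\#E_j .
\]
So some nonempty $E_j\subseteq\pi(B(Cr))$ satisfies $\#(\pi(B(r))E_j)\le C\#E_j$.
\end{proof}

The existence of controlled F{\o}lner pairs is clearly unaffected by a bi-Lipschitz change of the length function. By Lemma \ref{pairs}, it therefore passes from the word length of a group to the word length of a subgroup of finite index.

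We write $b_1(H)$ for the rank of the abelianization of $H$.

\begin{prop}\label{betti}
Suppose that a word length on $G$ has $C$-controlled F{\o}lner pairs. Then every subgroup $H$ of finite index satisfies
\[
\Big(1+\frac1{2C}\Big)^{b_1(H)}\le2C .
\]
\end{prop}

\begin{proof}
Put $k=b_1(H)$ and $C_1=2C$. We may assume $k\ge1$. Restrict the word length of $G$ to $H$, and let $|\cdot|$ be the quotient length on $\Z^k$. It has $C_1$-controlled F{\o}lner pairs. Since $H$ is undistorted, it is comparable to the Euclidean norm.

Thus $\|a\|=\lim_{m\to\infty}|ma|/m$ extends to a norm on $\R^k$; let $\mathcal K$ be its unit ball. As $r\to\infty$, the functions $x\mapsto|\lfloor rx\rfloor|/r$ converge to $\|x\|$ at rational points. They are uniformly Lipschitz up to an additive error $O(1/r)$, so they converge uniformly on bounded sets. Let $\Omega=[0,1)^k$ and $0<\epsilon<1$. For large $r$ we get
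\[
\Omega+(1-\epsilon)r\mathcal K\subseteq B(r)+\Omega,\qquad B(C_1r)+\Omega\subseteq(1+\epsilon)C_1r\mathcal K .
\]
Take a nonempty $F\subseteq B(C_1r)$ with $\#(F+B(r))\le C_1\#F$. The Brunn--Minkowski inequality gives
\begin{align*}
(C_1\#F)^{1/k}&\ge\vol\big(F+\Omega+(1-\epsilon)r\mathcal K\big)^{1/k}\\
&\ge(\#F)^{1/k}+(1-\epsilon)r\,\vol(\mathcal K)^{1/k}\\
&\ge\Big(1+\frac{1-\epsilon}{(1+\epsilon)C_1}\Big)(\#F)^{1/k}.
\end{align*}
Now let $\epsilon\to0$.
\end{proof}

Next we bound the nilpotency class. The graded group algebra was used to bound growth from below by Grigorchuk \cite{Gri89}. The passage from F{\o}lner sets to graded pieces and leading terms appears in Bartholdi \cite{Bartholdi} and Gromov \cite{Gromov08}. What we gain from a F{\o}lner pair is control of $r$ independent directions at once. We first record a form of the isoperimetric inequality of the discrete cube.

\begin{lem}\label{cube}
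Let $E\subset\Z^h$ be finite and nonempty, and let $\delta_1,\dots,\delta_r$ be distinct standard basis vectors, $r\geq 1$. If $E'=\bigcup_{k=1}^r(E+\delta_k)$ has at most $C\#E$ elements, then
\[
(1+C)\#E\ge2^{r/(2C)} .
\]
\end{lem}

\begin{proof}
Consider the bipartite graph on disjoint copies of $E$ and $E'$ in which $x\in E$ is joined to each $x+\delta_k$. It has $r\#E$ edges. Delete, one at a time and as long as possible, vertices of $E$ of degree less than $r/2$ and vertices of $E'$ of degree less than $r/(2C)$. Fewer than $r\#E/2+r\#E'/(2C)\le r\#E$ edges are lost. So the remaining vertices form a nonempty set $W\subseteq E\cup E'$, each point of which has neighbours in $W$ in at least $r/(2C)$ different coordinate directions.

A nonempty finite set in which each point has neighbours in at least $m$ coordinate directions has at least $2^m$ points. Indeed, if $m\ge1$, some coordinate takes two values on it, and the two corresponding slices have the same property with $m-1$. This proves the lemma.
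\end{proof}

\begin{prop}\label{class}
Let $Q$ be a finitely generated torsion-free nilpotent group of class at least $r\geq1$, with any word length. If $F\subset Q$ is finite and nonempty and $\#(B(r)F)\le C\#F$, then
\[
(1+C)\#F\ge2^{r/(2C)} .
\]
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $\Q[Q]$, and let
\[
L=\bigoplus_{k\ge1}L_k,\qquad L_k=(\gamma_kQ/\gamma_{k+1}Q)\otimes\Q,
\]
be the graded Lie algebra of the lower central series. We have $\bigcap_nI^n=0$ by Jennings \cite{Jennings}. By Quillen \cite{Quillen}, $\bigoplus_nI^n/I^{n+1}$ is isomorphic to the enveloping algebra $U(L)$ as a graded algebra. Since $L$ is generated by $L_1$ and $Q$ is torsion-free of class at least $r$, we have $L_k\ne0$ for $k\le r$. Choose a homogeneous basis $e_1,\dots,e_h$ of $L$ with $e_k\in L_k$ for $k\le r$.

Order $\Z_{\ge0}^h$ first by the sum of the coordinates and then lexicographically. For $0\ne y\in U(L)$, let $\mathrm{lead}(y)$ be the largest exponent occurring in its expansion in the basis $e_1^{a_1}\cdots e_h^{a_h}$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ has no zero divisors and $\mathrm{lead}(yy')=\mathrm{lead}(y)+\mathrm{lead}(y')$.

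For $x\in I^n\setminus I^{n+1}$, let $\nu(x)$ be the leading exponent of the class of $x$ in $I^n/I^{n+1}$. This defines $\nu$ on $\Q[Q]\setminus\{0\}$, and
\begin{equation}\label{additive}
\nu(xx')=\nu(x)+\nu(x').
\end{equation}
For every finite-dimensional subspace $W\subset\Q[Q]$ we also have
\begin{equation}\label{count}
\#\nu(W\setminus\{0\})=\dim W .
\end{equation}
Indeed, the dimensions of the spaces $(W\cap I^n)/(W\cap I^{n+1})$ add up to $\dim W$. By Gaussian elimination, each of them has as many leading exponents as its dimension. An exponent determines the degree $n$, so none is counted twice.

Let $k\le r$. The space $I^k/I^{k+1}$ is spanned by the products $(s_1-1)\cdots(s_k-1)$, where the $s_i$ are generators. So $e_k$ is represented by an element $x_k$ supported in $B(k)$, and $\nu(x_k)$ is the $k$-th standard basis vector $\delta_k$.

Let $E$ be the set of values of $\nu$ on the span of $F$. Multiplication by $x_k$ on the left maps this span into the span of $B(r)F$. By \eqref{additive} and \eqref{count},
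\[
\#E=\#F,\qquad \#\bigcup_{k=1}^r(E+\delta_k)\le\#(B(r)F)\le C\#E .
\]
Lemma \ref{cube} completes the proof.
\end{proof}

\begin{lem}\label{finitebynilpotent}
Let $\Lambda$ be a finitely generated virtually nilpotent group, and assume that $b_1(\Lambda')=b_1(\Lambda)$ for all subgroups $\Lambda'$ of finite index. Then $\Lambda$ maps onto a torsion-free nilpotent group with finite kernel.
\end{lem}

\begin{proof}
Let $\Lambda_0$ be a torsion-free nilpotent normal subgroup of finite index, of class $c$. Conjugation gives an action of the finite group $\Lambda/\Lambda_0$ on $W=H_1(\Lambda_0;\Q)$, with coinvariants $H_1(\Lambda;\Q)$. The two spaces have equal dimensions, so the action is trivial.

Let $Z_i$ be the subgroup of elements of $\Lambda_0$ that have a positive power in $\gamma_i\Lambda_0$. Then $Z_1=\Lambda_0$ and $Z_{c+1}=1$. Each $Z_i/Z_{i+1}$ is torsion-free abelian, and its tensor product with $\Q$ is a quotient of the $\Lambda$-module $W^{\otimes i}$. Hence $[\Lambda,Z_i]\subseteq Z_{i+1}$, and the $c$-th term of the upper central series of $\Lambda$ has finite index. By Baer's theorem \cite[14.5.1]{Robinson}, $\gamma_{c+1}\Lambda$ is finite. Divide $\Lambda/\gamma_{c+1}\Lambda$ by its torsion subgroup, which is finite too.
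\end{proof}

\begin{proof}[Proof of Theorem \ref{pairsthm}]
The first Betti number does not decrease on passing to a subgroup of finite index. So by Proposition \ref{betti}, there is a normal subgroup $H$ of finite index whose first Betti number is maximal among all subgroups of finite index in $G$.

A word length on $H$ has $C$-controlled F{\o}lner pairs for some $C$. If $H$ has a torsion-free nilpotent quotient of class at least $r$, then Lemma \ref{pairs} and Proposition \ref{class} give
\[
(1+C)V_H(Cr)\ge2^{r/(2C)} .
\]
Since $H$ has subexponential growth, the class of such quotients is bounded.

Let $N$ be the intersection of the kernels of all homomorphisms from $H$ onto torsion-free nilpotent groups. Then $N$ is normal in $G$, and $H/N$ is torsion-free nilpotent. In a finitely generated group of subexponential growth, a normal subgroup with soluble quotient is finitely generated (Rosset \cite{Rosset}, extending \cite{Milnor}). So $N$ is finitely generated.

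\begin{claim}\label{notindicable}
$N$ is not virtually indicable.
\end{claim}

Granting the claim, we finish as follows. If $N$ is finite, then its centralizer in $H$ is nilpotent and has finite index in $G$. Suppose that $N$ is infinite. By Lemma \ref{pairs}, the restriction to $N$ of the word length of $G$ has controlled F{\o}lner pairs. Theorem \ref{distortionthm} gives $V_N(R)\le V_G(R^\epsilon)$ for each $\epsilon>0$ and all large $R$. As $V_G$ is at most exponential, $\alpha(N)=0$.

It remains to prove Claim \ref{notindicable}. Suppose that a subgroup $N_1$ of finite index in $N$ has $b_1(N_1)>0$. Since $N$ is finitely generated, we may take $N_1$ characteristic in $N$. Let $M$ be the kernel of $N_1\to H_1(N_1;\Q)$. Then $M$ is normal in $H$, and $N/M$ is infinite, finitely generated and virtually abelian. The group $\Lambda=H/M$ is therefore virtually polycyclic. It has subexponential growth, so it is virtually nilpotent by \cite{Wolf}.

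We have $b_1(\Lambda)=b_1(H)$, because $M\subseteq N$ has trivial image in $H_1(H;\Q)$. By the choice of $H$, all subgroups of finite index in $\Lambda$ have this same first Betti number. By Lemma \ref{finitebynilpotent}, $\Lambda$ maps onto a torsion-free nilpotent group with finite kernel. By the definition of $N$, this kernel contains the infinite group $N/M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growththm}]
A group of subexponential growth is amenable. Apply Lemma \ref{pairs}(1) and Theorem \ref{pairsthm}.
\end{proof}

\section{Almost harmonic cocycles}\label{cocycles}

Throughout this section, $N$ is a finitely generated amenable group that is not virtually indicable. Fix a symmetric probability measure $\mu$ on $N$ with finite generating support and $\mu(1)\ge1/2$. Let $X_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$.

For an orthogonal representation $\pi$ of $N$ on a real Hilbert space, we write $gw=\pi(g)w$ and $P=\sum_s\mu(s)\pi(s)$. The operator $P$ is self-adjoint and $0\le P\le1$. Put
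\begin{equation}\label{defD}
D_w(n)=\E\|X_nw-w\|^2=2\langle(1-P^n)w,w\rangle,\qquad\En(w)=D_w(1).
\end{equation}
The function $D_w$ is nondecreasing, and Jensen's inequality gives
\begin{equation}\label{jensen}
\|P^nw-w\|^2\le D_w(n).
\end{equation}
We call $w$ \emph{$\lambda$-low} if its spectral measure for $P$ is supported in $[1-\lambda,1]$. In that case
\begin{equation}\label{almostharmonic}
\|(1-P)w\|^2\le\lambda\,\En(w)/2 .
\end{equation}

The goal of the section is the following estimate.

\begin{prop}\label{concentration}
For all $A\ge1$ and $\epsilon>0$ there is $T_0$ with the following property. If $T\ge T_0$, and $w$ is an $(A/T)$-low vector in any orthogonal representation of $N$ with $D_w(T)\le1$, then
\[
\Var\big(\|X_Tw-w\|^2\big)\le\epsilon .
\]
\end{prop}

We first show that the increments of $X_nw$ spread over many directions within a bounded time. The use of harmonic cocycles and of the mean ergodic theorem follows \cite{Shalom,Ozawa,EO}.

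\begin{lem}\label{spread}
For each $\delta>0$ there are an integer $M\geq 1$ and $\lambda>0$ such that, in every orthogonal representation of $N$, every $\lambda$-low vector $w$ and every vector $v$ satisfy
\[
\frac1M\sum_{m=0}^{M-1}\E\langle X_{m+1}w-X_mw,v\rangle^2\le\delta\,\En(w)\|v\|^2 .
\]
\end{lem}

\begin{proof}
Let $b$ be a cocycle, that is, $b(gh)=b(g)+gb(h)$. Define the positive operator of finite rank
\[
K_M(b)=\frac1M\sum_{m=0}^{M-1}\E[\xi_m\otimes\xi_m],\qquad\xi_m=b(X_{m+1})-b(X_m)=X_mb(s_{m+1}).
\]
For $b(g)=gw-w$, the left side of the desired inequality is $\langle K_M(b)v,v\rangle$.

On the space of Hilbert--Schmidt operators, let $\mathcal PK=\sum_s\mu(s)\pi(s)K\pi(s)^{-1}$. Then $0\le\mathcal P\le1$ and $K_M(b)=M^{-1}\sum_{m<M}\mathcal P^mK_1(b)$. By the spectral theorem, $\|K_M(b)\|_{HS}$ is nonincreasing in $M$, and $K_M(b)$ converges in the Hilbert--Schmidt norm to an operator fixed by $\mathcal P$. Such an operator commutes with $\pi(N)$.

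Suppose that the lemma fails for some $\delta$. Then for each $i$ there is a $(1/i)$-low vector $w_i$ with $\En(w_i)=1$ such that $b_i(g)=gw_i-w_i$ satisfies $\|K_i(b_i)\|_{HS}>\delta$. By monotonicity, $\|K_M(b_i)\|_{HS}>\delta$ for all $M\le i$.

For fixed $g$ the vectors $b_i(g)$ are bounded, so they define a cocycle $b$ in an ultraproduct of the representations. By \eqref{almostharmonic}, $b$ is harmonic: $\sum_s\mu(s)b(s)=0$. The number $\|K_M(b)\|_{HS}^2$ is a polynomial in finitely many inner products $\langle b(g),b(h)\rangle$. Hence $\|K_M(b)\|_{HS}\ge\delta$ for every $M$, and $K=\lim_MK_M(b)$ is a nonzero positive compact operator commuting with $N$.

Let $W$ be the eigenspace of a positive eigenvalue of $K$, and let $\Pi$ be the orthogonal projection onto it. Then $W$ is finite-dimensional and invariant, and $\Pi b$ is a harmonic cocycle. For every $M$,
\[
\sum_s\mu(s)\|\Pi b(s)\|^2=\mathrm{tr}(\Pi K_M(b)),
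\]
so this number equals $\mathrm{tr}(\Pi K)>0$. Since $\Pi b(X_n)$ is a martingale, we get $\E\|\Pi b(X_n)\|^2=n\,\mathrm{tr}(\Pi K)\to\infty$. Thus the affine action $x\mapsto gx+\Pi b(g)$ of $N$ on $W$ has infinite image.

This image is a finitely generated amenable linear group, so it is virtually soluble by the Tits alternative \cite{Tits}. An infinite finitely generated virtually soluble group is virtually indicable. This contradicts our assumption on $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{concentration}]
Let $\delta>0$, let $M$ and $\lambda$ be given by Lemma \ref{spread}, and assume that $T\ge\max\{A,M,A/\lambda\}$. The constants in $O(\cdot)$ below depend only on $A$, $M$ and $\mu$. In particular they do not depend on $\|w\|$, which may be arbitrarily large.

For $0\le y\le A/T$ we have $1-(1-y)^T\ge Ty/(1+Ty)\ge Ty/(1+A)$. By \eqref{defD} and \eqref{almostharmonic},
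\begin{equation}\label{energy}
\En(w)\le\frac{1+A}T,\qquad\|(1-P)w\|=O(T^{-1}).
\end{equation}
The vectors $w_k=P^{T-k}w$, $0\le k\le T$, are $\lambda$-low and satisfy the same bounds.

The sequence $Y_k=\langle X_kw_k,w\rangle$ is a martingale, and $\|X_Tw-w\|^2=2\|w\|^2-2Y_T$. Put
\[
Z_k=\langle X_{k+1}w_{k+1}-X_kw_{k+1},w\rangle .
\]
Then $Y_{k+1}-Y_k=Z_k-\E[Z_k\mid s_1,\dots,s_k]$, and so
\begin{equation}\label{variance}
\Var\big(\|X_Tw-w\|^2\big)\le4\sum_{k=0}^{T-1}\E Z_k^2 .
\end{equation}

Divide $\{0,\dots,T-1\}$ into at most $2T/M$ intervals of at most $M$ integers each. Let $J$ be one of them, with first element $j$, and put $v=X_j^{-1}w-w_j$. By the symmetry of $\mu$ and \eqref{jensen},
\[
\E\|v\|^2\le2D_w(j)+2D_w(T-j)\le4 .
\]
For $k\in J$ write $a=X_j^{-1}X_k$, $a'=X_j^{-1}X_{k+1}$ and $z=w_{k+1}$. Then
\[
Z_k=\langle a'z-az,v\rangle+\langle a'z-az,w_j-z\rangle+\langle a'z-az,z\rangle .
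\]
By \eqref{energy}, both $\|az-z\|$ and $\|a'z-z\|$ are $O(T^{-1/2})$, while $\|w_j-z\|=O(T^{-1})$. The third term equals $(\|az-z\|^2-\|a'z-z\|^2)/2$. Therefore
\[
Z_k=\langle a'w_j-aw_j,v\rangle+O\Big(\frac{1+\|v\|}T\Big).
\]
The vector $v$ depends only on $s_1,\dots,s_j$, and the pair $(a,a')$ is independent of these. We condition on them and apply Lemma \ref{spread} to $w_j$ and $v$. This gives
\[
\sum_{k\in J}\E Z_k^2\le2M\delta\,\En(w_j)\,\E\|v\|^2+O(T^{-2})\le\frac{8M(1+A)\delta}T+O(T^{-2}).
\]
Summing over the intervals and using \eqref{variance}, we find that the variance is at most $64(1+A)\delta+O(T^{-1})$. Choose first $\delta$ small and then $T_0$ large.
\end{proof}

\section{F{\o}lner pairs and distortion}\label{distortion}

We now prove Theorems \ref{distortionthm} and \ref{subgroupthm}. Let $N$ be infinite, finitely generated and not virtually indicable, and let $|\cdot|$ be a length function on $N$ with $C$-controlled F{\o}lner pairs. We work in the left regular representation on the real space $\ell^2(N)$, and put
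\[
\Lip(u)=\sup_{g\ne1}\frac{\|gu-u\|}{|g|}.
\]
This number is finite, and it is positive for $u\neq0$.

\begin{lem}\label{testfunction}
For each integer $r\ge1$ there is a unit vector $f_r\in\ell^2(N)$ such that
\[
\Lip(f_r)^2\le\frac{2C}{r^2},\qquad\langle gf_r,f_r\rangle=0\ \text{ whenever }|g|>4Cr .
\]
\end{lem}

\begin{proof}
Take a nonempty $F\subseteq B(Cr)$ with $\#(B(r)F)\le C\#F$, and let
\[
f(x)=\max\{0,1-d(x,F)/r\}.
\]
Then $\|f\|^2\ge\#F$, and $f$ is supported in $B(r)F\subseteq B(2Cr)$. The function $gf-f$ is bounded by $|g|/r$ in absolute value, and it is nonzero at no more than $2C\#F$ points. So $f_r=f/\|f\|$ has both properties.
\end{proof}

The vectors $f_r$ are almost invariant, so $N$ is amenable and Section \ref{cocycles} applies. With the notation of that section, define
\[
\ell(n)=\sup_{u\ne0}\frac{D_u(n)^{1/2}}{\Lip(u)} .
\]
This function is nondecreasing, and it is finite because $\ell(n)^2\le\E|X_n|^2$. Since $\ell^2(N)$ has no nonzero invariant vectors, $P^n\to0$ strongly. Thus $D_{f_r}(n)\to2$ for each $r$, and Lemma \ref{testfunction} shows that $\ell(n)\to\infty$.

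The point of the next proposition is that the constant does not depend on $A$.

\begin{prop}\label{slow}
For every integer $A\ge2$ and all sufficiently large $n$,
\[
\ell(An)\le64C^2\,\ell(n).
\]
\end{prop}

\begin{proof}
Put $\eta=1/(64C^2)$, and suppose that $\ell(n)<\eta\,\ell(An)$ for infinitely many $n$. For such $n$ write $T=An$ and $L=\ell(T)$. We estimate $\Prob(|X_T|\le L/4)$ from above and from below.

Choose $u$ with $D_u(T)=1$ and $\Lip(u)\le2/L$. Then
\[
D_u(n)\le\ell(n)^2\Lip(u)^2\le4\eta^2 .
\]
Write $u=w+h$, where $w$ and $h$ are the spectral projections of $u$ to $[1-1/n,1]$ and to $[0,1-1/n)$. On the second interval $2(1-x^n)\ge1$. So $\|h\|^2\le D_u(n)$, and $\|h\|\le2\eta\le1/32$. The vector $w$ is $(A/T)$-low, and by \eqref{defD},
\[
1\ge D_w(T)=1-D_h(T)\ge1-2\|h\|^2\ge\frac34 .
\]
If $|g|\le L/4$, then
\[
\|gw-w\|\le\|gu-u\|+2\|h\|\le\frac12+\frac1{16},
\]
so that $\|gw-w\|^2\le1/2$. By Chebyshev's inequality and Proposition \ref{concentration},
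\begin{equation}\label{escape}
\Prob(|X_T|\le L/4)\le16\,\Var\big(\|X_Tw-w\|^2\big)\longrightarrow0
\end{equation}
as $n\to\infty$ along our sequence.

For the lower bound, put $r=\lfloor L/(16C)\rfloor$ and $f=f_r$. For large $n$ we have $r\ge L/(32C)$, and hence
\[
D_f(n)\le\ell(n)^2\,\frac{2C}{r^2}\le2048\,C^3\eta^2\le1 .
\]
Thus $\langle P^nf,f\rangle\ge1/2$. Jensen's inequality for the spectral measure of $f$ gives $\langle P^Tf,f\rangle\ge2^{-A}$. Now $\langle gf,f\rangle\le1$ for all $g$, and this inner product vanishes when $|g|>L/4$, since $L/4\geq 4Cr$. Therefore
\[
\Prob(|X_T|\le L/4)\ge\E\langle X_Tf,f\rangle=\langle P^Tf,f\rangle\ge2^{-A}.
\]
This contradicts \eqref{escape}.
\end{proof}

\begin{cor}\label{subpolynomial}
We have $\lim\limits_{n\to\infty}\dfrac{\log\ell(n)}{\log n}=0$.
\end{cor}

\begin{proof}
Fix $A$. For a large $n_0$ and all $j\ge0$, Proposition \ref{slow} gives $\ell(A^jn_0)\le(64C^2)^j\ell(n_0)$. Since $\ell$ is nondecreasing, the upper limit is at most $\log(64C^2)/\log A$. Let $A\to\infty$.
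\end{proof}

It remains to turn this estimate for the random walk into an estimate for all group elements.

\begin{proof}[Proof of Theorem \ref{distortionthm}]
The statement does not depend on the generating set, so we let $|\cdot|_N$ be the word length for the support of $\mu$. Let $\mu_0$ be the least positive value of $\mu$. Given $R\geq1$, put
\[
n=\lceil R^2/\mu_0\rceil,\qquad r=\lceil10\sqrt{2C}\,\ell(n)\rceil,\qquad f=f_r,\qquad\tilde f=P^nf .
\]
Then $D_f(n)\le1/100$, so $\|f-\tilde f\|\le1/10$ by \eqref{jensen}. Moreover,
\[
\En(\tilde f)\le2\max_{0\le x\le1}(1-x)x^{2n}\le\frac1n .
\]
Hence $\|s\tilde f-\tilde f\|\le(n\mu_0)^{-1/2}\le1/R$ for every generator $s$. If $|g|_N\le R$, it follows that
\[
\|gf-f\|\le\|g\tilde f-\tilde f\|+2\|f-\tilde f\|\le\frac65<\sqrt2 .
\]
So $\langle gf,f\rangle>0$, and $|g|\le4Cr$ by Lemma \ref{testfunction}. By Corollary \ref{subpolynomial}, $4Cr\le R^\epsilon$ for all large $R$.
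\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroupthm}]
Suppose that $N$ is not virtually indicable. As a subset of $G$ with the restricted metric, $N$ has finite Assouad--Nagata dimension. Since $N$ is amenable, Lemma \ref{pairs}(1) shows that the restriction of the word length of $G$ has controlled F{\o}lner pairs. By Theorem \ref{distortionthm}, $V_N(R)\le V_G(R^\epsilon)$ for each $\epsilon>0$ and all large $R$. The growth of $G$ is at most exponential, so $\alpha(N)=0$.
\end{proof}

\end{document}
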